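# Nine quadratic monoids: a short proof of the Cain–Gray–Malheiro theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cain, Gray and Malheiro proved that homogeneous monoids realize every consistent combination of four properties: having a finite complete rewriting system, having finite derivation type, being automatic, and being biautomatic. We give a short direct proof in which every defining relation has length two. The same proof yields all nine combinations for multihomogeneous monoids, which answers a question of theirs.

## 1. Introduction

All presentations are finite. A presentation is *homogeneous* if the two sides of each relation have equal length, *multihomogeneous* if they are anagrams, and *$n$-ary* if every side has length $n$.

A monoid is FCRS if it has a finite complete rewriting system on some finite generating set, and FDT if it has finite derivation type. FCRS implies FDT, and biautomatic implies automatic. So there are nine *consistent combinations* of these properties and their negations.

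**Previous results.** Cain, Gray and Malheiro realized all nine combinations by homogeneous monoids [2, Theorem 4.5] and by $n$-ary homogeneous monoids [2, Theorem 5.1]. Their examples use relations of length up to four. They realized six combinations by multihomogeneous monoids, and asked whether a multihomogeneous monoid can be FDT but not FCRS [2, Question 5.4].

I know of no other proof of their theorem. Besides its arguments about automata, theirs uses:

- the theorem of Katsura and Kobayashi [4] that a certain monoid is FDT but not FCRS;
- an infinite completion, its critical circuits and a module computation, to obtain a monoid that is not FDT;
- theorems that FCRS and FDT descend to free factors;
- for the $n$-ary statement, preservation theorems for finite Rees index.

**What is new.** We prove the following results without any of those four ingredients.

**Theorem 1.** *Each of the nine consistent combinations is realized by a $2$-ary homogeneous monoid.*

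**Theorem 2.** *Each of the nine is realized by an $n$-ary homogeneous monoid for every $n\ge2$, and by an $n$-ary multihomogeneous monoid for every $n\ge6$.*

One construction, which attaches a monoid to a bipartite graph, gives all three rewriting types. FDT fails for a double edge because a component of the derivation graph is a long circle. FCRS fails for $K_{2,3}$ because that graph has more edges than vertices. A monoid with two relations then controls automaticity.

**Credit.** Letters that slide between end markers appear in the examples of Lafont and Prouté [5] and of Katsura and Kobayashi [4]. Our graph monoids are variants of the latter example. From [2] we take the ideas of forming free products, reversing an example, obstructing automaticity by reordered blocks, padding relations, and coding by anagrams. The diamond argument in Lemma 5 is that of Newman and Squier (see [6]). We prove everything we need from these ideas.

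## 2. Definitions and standard facts

We write $w\equiv w'$ when two words represent the same element. A word is *rigid* if no other word over the same alphabet is equivalent to it. We use the usual fact that a terminating rewriting system whose left sides have no overlaps is complete.

**Automaticity.** Let $B$ be a finite generating set, and let $L\subseteq B^*$ be a regular language representing every element. For $s\in B\cup\{\varepsilon\}$, the right and left *multipliers* are
$$\{(w,w')\in L\times L: ws\equiv w'\},\qquad \{(w,w')\in L\times L: sw\equiv w'\}.$$
A pair of words is read as a word of pairs by padding the shorter word. The monoid is *automatic* if, for some $(B,L)$, the right multipliers are regular when padded on the right. It is *biautomatic* if, for some $(B,L)$, all multipliers are regular with both right and left padding.

A relation is *rational* if a finite transducer recognizes it. We use these facts [1, 3]:

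- Homomorphisms of free monoids are rational. Rational relations are closed under finite union, composition, converse, and intersection with a Cartesian product of regular languages.
- A relation that is regular after padding is rational.
- A rational relation on which $\bigl||w|-|w'|\bigr|$ is bounded is regular with either padding.

**Finite derivation type.** The *derivation graph* of a presentation has all words as vertices. It has an edge between $prq$ and $pr'q$ for each relation $r=r'$ and all words $p,q$. Two edges at a word are *disjoint* if they act on disjoint factors, in which case they span a square. Filling all these squares gives the *Squier complex*.

The presentation is FDT if there is a finite set of loops $\gamma$ such that filling all their translates $p\gamma q$ makes every component of this complex simply connected. This property does not depend on the finite presentation, and FCRS implies it [6].

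## 3. The nine monoids

Let $G$ be a finite connected bipartite multigraph with vertex classes $U,V$ and nonempty edge set $T$. For each vertex $x$, fix an incident edge $e_x$. The monoid $M(G)$ has generators $\{t\}\cup U\cup V\cup T$ and relations
$$
\begin{aligned}
et&=te &&(e\in T),\\
ue&=ue_u &&(u\in U,\ e\ne e_u\text{ incident with }u),\\
ev&=e_vv &&(v\in V,\ e\ne e_v\text{ incident with }v).
\end{aligned}
$$
An occurrence of a letter $e\in T$ is a *token* with *label* $e$. The first relation *slides* a token, and the other two *relabel* it.

On a disjoint alphabet, put
$$E=\langle a,b,c\mid ca=cc,\ cb=bc\rangle,\qquad E^{\rm op}=\langle a,b,c\mid ac=cc,\ bc=cb\rangle .$$
Read from left to right, the relations of $E$ terminate: each step either removes an $a$, or keeps the number of $a$'s and moves a $b$ to the left. Their left sides do not overlap, so they form a complete system. The same holds for $E^{\rm op}$ by symmetry.

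Our examples are the free products
$$M=M(G)*Y,\qquad Y\in\{1,E,E^{\rm op}\},$$
with the union of the two presentations, on an alphabet we call $A$. They are $2$-ary homogeneous. Theorem 1 follows from the next two tables, each of which holds regardless of the choice made in the other.

| $Y$ | $M$ is |
|---|---|
| $1$ | biautomatic |
| $E$ | automatic, not biautomatic |
| $E^{\rm op}$ | not automatic |

| $G$ | $M$ is |
|---|---|
| a single edge | FCRS |
| $K_{2,3}$ | FDT, not FCRS |
| two parallel edges | not FDT |

For any other finite generating set $B$ of $M$, we fix a homomorphism $h:B^*\to A^*$ with $h(w)\equiv w$ for all $w$.

**Label graphs.** The *neighbours* of a token are the nearest letters other than $t$ on its left and right, when these exist. Its *label graph* has vertex set $T$ and the following edges.

- If the left neighbour is $u\in U$, a *left edge* joins $e_u$ to each other $e$ incident with $u$.
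- If the right neighbour is $v\in V$, a *right edge* joins $e_v$ to each other $e$ incident with $v$.

Tokens never pass one another, so we can follow each token through a derivation. Its label graph never changes. A relabelling moves its label along an edge of this graph. Conversely, every such move can be made, by first sliding the token to the appropriate neighbour.

Order $T$, and call the least vertex of each component of a label graph its *root*.

## 4. The first table

**Lemma 3.** *$M$ is biautomatic if $Y=1$, and automatic if $Y=E$.*

*Proof.* Let $\rho(w)$ be obtained from $w$ by replacing each label by the root of its component. Then $\rho(w)\equiv w$. A finite transducer computes $\rho$ letter by letter: at each token it remembers the left neighbour, and guesses and later checks the right neighbour. Hence the language
$$L=\{w\in A^*:\rho(w)=w,\text{ and }w\text{ has no factor }ca,\ cb\text{ or }et\ (e\in T)\}$$
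is regular.

Given any word, slide its tokens as far right as possible, reduce by the rules of $Y$, and apply $\rho$. The result lies in $L$, and it is unchanged if we first apply a defining relation. This procedure fixes the words of $L$, so $L$ has exactly one word for each element.

For $w\in L$ and $s\in A$, the representative of $ws$ is $\rho(w')$, where $w'=ws$ except in three cases:

- if $s=t$, insert it before the maximal suffix of $w$ consisting of tokens;
- if $s=b$, insert it before the maximal suffix consisting of $c$'s;
- if $s=a$ and $w$ ends in $c$, take $w'=wc$.

If $Y=1$, the representative of $sw$ is $\rho(w')$, where $w'=sw$ except that a letter $s\in T$ is inserted after the maximal prefix of $t$'s.

Each of these operations is rational and increases length by one. The multiplier for $\varepsilon$ is the identity on $L$. So all the required multipliers are regular with either padding. ∎

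**Lemma 4.** *$M$ is not automatic if $Y=E^{\rm op}$, and not biautomatic if $Y=E$.*

*Proof.* Let $Y=E^{\rm op}$. Every $w\in\{a,b\}^*$ is rigid. If $w$ has $i$ letters $a$ and $j$ letters $b$, then $wc$ reduces to the irreducible word $c^{i+1}b^j$. So for $w,w'\in\{a,b\}^*$, we have $wc\equiv w'c$ exactly when $w$ and $w'$ are anagrams.

Suppose $(B,L)$ is an automatic structure. Compose the right multipliers along a word representing $c$, and then compose the result with its converse. This shows that
$$\{(w,w')\in L\times L:wc\equiv w'c\}$$
is rational. Apply $h$ to both coordinates and intersect with $a^*b^*\times b^*a^*$. Every rigid word lies in $h(L)$, so the result is
$$\{(a^ib^j,\ b^ja^i):i,j\ge0\}.\tag{1}$$
This relation is rational and preserves length, so it is regular as a language of pairs. But its intersection with $(a,b)^*(b,a)^*$ is the nonregular language $\{(a,b)^i(b,a)^i:i\ge0\}$, a contradiction.

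For $Y=E$, apply the mirror image of this argument to the left multipliers. ∎

## 5. The second table

If $G$ is a single edge $e$, the only relation of $M(G)$ is $et=te$. The rule $et\to te$ and the rules of $Y$ together terminate and have no overlaps. So $M$ is FCRS.

The other two rows follow from the next three lemmas, since $K_{2,3}$ has no parallel edges and has six edges but only five vertices.

**Lemma 5.** *If $G$ has no parallel edges, every component of the Squier complex of $M$ is simply connected. In particular, $M$ is FDT.*

*Proof.* The edges of a label graph form at most two stars. These share at most one vertex, because $G$ has no parallel edges. So every label graph is a forest. Call a token *left-bound* if the path from its label to its root begins with a left edge.

Orient the derivation graph as follows. Relabellings point towards the root. Left-bound tokens slide left, and all other tokens slide right. The relations of $Y$ point from left to right. This orientation has three properties.

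(a) *There is no directed cycle.* A directed cycle has no relabelling, since distances to roots never increase. Each token then slides in only one direction, so the cycle has no slide either. Finally, the rules of $Y$ terminate.

(b) *Distinct edges leaving a word are disjoint.* Each token takes part in at most one outgoing edge. That edge uses the preceding letter if the token is left-bound, and the following letter otherwise. Thus edges of two tokens could overlap only in a factor $etf$ with $f$ left-bound. This is impossible, since a left-bound token has its left neighbour in $U$. The left sides for $Y$ use other letters and do not overlap each other.

(c) *Opposite sides of a square point the same way.* The direction of a slide or relabelling is determined by the token's label and label graph, which a disjoint step does not change. The directions for $Y$ are fixed.

Components are finite, so by (a) we may induct on the greatest length of a directed path from a word $w$. We claim that any two maximal directed paths from $w$ have the same endpoint and are homotopic relative to their endpoints.

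If they are empty or start with the same edge, this is clear by induction. Otherwise they start with distinct edges $w\to w_1$ and $w\to w_2$. By (b) and (c), there is a square whose other sides are $w_1\to w'$ and $w_2\to w'$. Fix a maximal directed path $\pi$ from $w'$. By induction, the $i$th path is homotopic to $w\to w_i\to w'$ followed by $\pi$. These two paths are homotopic across the square, which proves the claim.

Choose a maximal directed path $\pi_w$ from each word $w$. By the claim, each edge $w\to w'$ is homotopic to $\pi_w\pi_{w'}^{-1}$. So every loop telescopes to a trivial one. ∎

**Lemma 6.** *If $G$ consists of two parallel edges $e,f$ joining $u\in U$ to $v\in V$, then $M$ is not FDT.*

*Proof.* For $m\ge1$, the component of $uet^mv$ in the derivation graph is the circle
$$
\begin{array}{ccccccc}
uet^mv&\leftrightarrow&utet^{m-1}v&\leftrightarrow&\cdots&\leftrightarrow&ut^mev\\
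\updownarrow&&&&&&\updownarrow\\
uft^mv&\leftrightarrow&utft^{m-1}v&\leftrightarrow&\cdots&\leftrightarrow&ut^mfv.
\end{array}
$$
It carries no squares, because every edge uses the only token.

Given finitely many loops, choose $m$ greater than the lengths of all their words. A translate $p\gamma q$ lying in this circle has $p$ or $q$ nonempty. If $p$ is nonempty, the translate misses the left vertical edge, which uses the first letter. If $q$ is nonempty, it misses the right vertical edge.

A loop that misses an edge of a circle is already null-homotopic. So filling the translates leaves the fundamental group equal to $\mathbb Z$. ∎

**Lemma 7.** *If $M$ is FCRS, then $|T|\le|U|+|V|$.*

*Proof.* Take a finite complete system for $M$ on any alphabet $B$. Let $L$ be its set of irreducible words, and let $\ell\ge1$ bound the lengths of its left sides. Then $L$ is closed under taking factors and has exactly one word for each element. In particular, no nonempty word of $L$ represents $1$. Moreover,
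$$pz\in L,\quad zq\in L,\quad |z|=\ell\quad\Longrightarrow\quad pzq\in L.\tag{2}$$
Call a word of $L$ *blank* if it represents a power of $t$. Powers of $t$ are rigid, so factors of blank words are blank.

*Step 1: one blank word $z$ of length $\ell$ occurs in every sufficiently long blank word.*

By the pigeonhole principle, every sufficiently long blank word has a factor $zyz$ with $|z|=\ell$. By (2), all powers of $zy$ lie in $L$. Let $z'y'z'$ be another such factor of any blank word. Write $zy\equiv t^i$ and $z'y'\equiv t^j$, where $i,j\ge1$. The words $(zy)^j$ and $(z'y')^i$ lie in $L$ and represent the same element, so they are equal. Hence $z=z'$.

*Step 2: there is $N$ such that, for $m\ge N$, the representatives of $et^m$, $ut^m$ and $t^mv$ contain $z$ for all $e\in T$, $u\in U$, $v\in V$.*

The words $ut^m$ and $t^mv$ are rigid, and the words over $A$ equivalent to $et^m$ are the $t^jet^{m-j}$. Applying $h$, we see that each representative in question consists of two blank words separated by one letter. Its length tends to infinity with $m$, so Step 1 applies.

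*Step 3: swap tails and count.*

On ordered pairs of words of $L$ containing $z$, define
$$\sigma(pzq,\ p'zq')=(pzq',\ p'zq),$$
where the displayed occurrences of $z$ are the first ones. By (2), the new words lie in $L$. The displayed occurrences are still the first ones, so $\sigma$ is an involution, and hence injective.

Fix $k\ge2N$. Take any $e\in T$, with ends $u\in U$ and $v\in V$, and any $m$ with $N\le m\le k-N$. Let $w=pzq\in L$ represent $et^m$, with the first $z$ displayed. Exactly one of $p,q$ is blank. Choose a partner $w'\in L$ as follows.

- If $p$ is blank, let $w'$ represent $ut^{k-m}$. Swapping tails puts $u$ and $e$ in the same word. So for some $0\le i\le k$, the pair $\sigma(w,w')$ represents
$$(t^i,\ uet^{k-i})\equiv(t^i,\ ue_ut^{k-i}).$$
- If $q$ is blank, let $w'$ represent $t^{k-m}v$. Then for some $0\le i\le k$, the pair $\sigma(w,w')$ represents
$$(t^{k-i}ev,\ t^i)\equiv(t^{k-i}e_vv,\ t^i).$$

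Different choices of $(e,m)$ give different words $w$, and so different pairs $\sigma(w,w')$. But representatives are unique, so $\sigma(w,w')$ is determined by $i$ and one vertex of $G$. Therefore
$$|T|\,(k-2N+1)\le(|U|+|V|)(k+1).$$
Let $k\to\infty$. ∎

This completes the proof of Theorem 1.

## 6. Proof of Theorem 2

We modify the nine presentations in two ways, and check that both tables still hold.

### 6.1. Making the relations anagrams

Take new letters $D=\{\#,d_1,\dots,d_5\}$. Replace the letters of $T$, of which there are at most six, by distinct words $\#d_id_jd_k$ with $\{i,j,k\}=\{1,2,3\}$. If $Y\ne1$, also replace $a$ by $\#d_4d_5$ and $c$ by $\#d_5d_4$. Call these words *codewords*, and let $\varphi$ be the substitution, fixing all other letters.

Let $\widehat M$ be generated by $D$ and the unreplaced letters, subject to the substituted relations. These relations are multihomogeneous and have length at most six.

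Distinct occurrences of codewords cannot overlap: $\#$ occurs only at the start of a codeword, and no codeword is a prefix of another. Let $W$ be the regular language of words over $A\cup D$ containing no codeword. Then $\varphi$ maps $W$ bijectively onto the set of all words in the generators of $\widehat M$.

For $w\in W$, the only codewords in $\varphi(w)$ are the substituted ones. So applications of relations to $\varphi(w)$ correspond exactly to applications to $w$, and the latter stay in $W$. Thus the Squier complex of $\widehat M$ is isomorphic to a union of components of the Squier complex of $M*D^*$.

**Positive assertions.** Extra letters that occur in no relation do not affect the proofs of Lemmas 3 and 5, or completeness for a single edge. So these hold for $M*D^*$. Completeness and Lemma 5 then pass to $\widehat M$ by the correspondence above.

For Lemma 3, let $L$ be the language constructed there for $M*D^*$, and use $\varphi(L\cap W)$. Let $w\in L\cap W$. Appending a letter $s$ to $\varphi(w)$ corresponds to appending $s$ to $w$, unless it completes a codeword $ps=\varphi(s')$. In that case $w=w_0p$ with $p\in D^*$ and $w_0\in L$, and the product corresponds to $w_0s'$. There are finitely many such suffixes $p$, so the right multipliers are rational. For $Y=1$, the same argument with prefixes handles the left multipliers. Length differences are at most one, since $\widehat M$ is homogeneous.

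**Negative assertions.** Read the proofs with codewords in place of letters.

- In Lemma 4, apply the converse of $\varphi$ after $h$. The intersection is again (1).
- In Lemma 6, the component is the same circle, and its vertical edges still use the first and last letters.
- In Lemma 7, the two blank words of Step 2 are separated by at most four letters. The word $h(z)$ is a nonempty power of $t$, so it lies wholly before or after the codeword. Step 3 is therefore unchanged.

So the nine monoids $\widehat M$ realize the nine combinations. In particular, $G=K_{2,3}$ answers [2, Question 5.4] affirmatively.

### 6.2. Making all relations have length $n$

Let $P$ be one of the presentations of Section 3 or 6.1, and let $n$ be at least the length of its longest relation. Form $P_n$ by replacing each relation $r=r'$ with all relations $prq=pr'q$ of length $n$. This presentation is $n$-ary, and it is multihomogeneous if $P$ is.

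Words shorter than $n$ become rigid. Words of length at least $n$ have exactly the same one-step rewritings as before.

**Automaticity.** In Lemma 3, add all words shorter than $n$ to the language of representatives. Each multiplier changes in only finitely many pairs, so it stays regular. In Lemma 4, relation (1) changes in only finitely many pairs, so the contradiction remains.

**FCRS.** The complete system for a single edge stays complete after padding. The proof of Lemma 7 applies unchanged once we take $N\ge n$.

**FDT for $K_{2,3}$.** The old derivation graph has no parallel edges, by (a) and (b) of Lemma 5. On words of length at least $n$, the new graph replaces each old edge by one or more parallel edges. Fill the translates of the finitely many loops that have at most four edges and lie on words shorter than $2n$.

Two parallel edges act on overlapping factors of length $n$, so they become homotopic. For an old square, extend each of its two factors to a factor of length $n$. If the extensions are disjoint, the square lifts to a square of $P_n$. If they overlap, it lifts to one of the loops just filled. By Lemma 5, every component is now simply connected.

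**Failure of FDT for two parallel edges.** For large $m$, merging parallel edges maps the new component onto the circle of Lemma 6. The component still has no squares.

Given finitely many loops, each translate acts within a factor of bounded length. For large $m$ it cannot relabel the token at both ends, so its image misses an edge of the circle. The map to the circle therefore extends over all the attached cells. A loop going once around the circle remains nontrivial.

Padding the presentations of Section 3 gives every $n\ge2$, and padding those of Section 6.1 gives every $n\ge6$. This proves Theorem 2. ∎
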